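\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\UU}{\mathscr U}
\newcommand{\GG}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\cP}{\mathscr P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\QPerf}{\mathrm{QPerf}}
\newcommand{\QFilt}{\mathrm{QFilt}}
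\newcommand{\Per}{\mathrm{Per}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[1]
 {\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{The derived period map of an arbitrary smooth proper family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a derived period map for every smooth proper morphism of derived analytic stacks. No polarization, K\"ahler, algebraicity or finiteness hypothesis is needed, and the map records the Hodge filtration together with the cup product. We determine when its linear part lifts to a quotient by a discrete group, as the map of Di Natale and Holstein does. This holds for all polarized K\"ahler families, but it can fail for algebraic families of simply connected projective threefolds. Finally we prove a derived global Torelli theorem: the period map embeds the derived moduli stack of complex nilmanifolds, and in particular that of complex tori, as an open substack of its target.
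\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We attach a derived period map to every smooth proper family of complex manifolds, and we show that it is an open immersion on the derived moduli stack of complex nilmanifolds.

Our starting point is the main theorem of Di Natale and Holstein \cite{DH}. For a polarized smooth projective map $X\to S$ of derived Artin stacks, with $S$ connected and of finite presentation, it provides a morphism $S^{an}\to U/\Gamma$. The derived period domain $U$ parametrizes filtrations on the cohomology complex $V$ of a fibre that are compatible with the intersection form $Q$, and $\Gamma$ is a discrete group. Holstein and Porta \cite{HP} later described $U$ as an analytic moduli stack. Two problems are left open in \cite{DH}. One is to make the period map remember the algebra structure of the de Rham complex. The other, the \emph{derived Torelli problem}, asks which moduli problems are embedded by the period map.

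We begin with the target. Write $G_M$ for the $\infty$-group of homotopy self-equivalences of $M$, and $G_M^+$ for the orientation preserving ones. Let $D\supset U$ be the stack of all filtrations on $V$ compatible with $Q$, and let $\GG$ be the $\infty$-group of homotopy automorphisms of $(V,Q)$.

\begin{reptheorem}{thm-domain}
Let $M$ be a closed oriented manifold of dimension $2n$. The stack $\UU(M)$ of multiplicative filtrations on the cochain algebra of $M$ is the limit of a $G_M$-equivariant tower of locally geometric derived analytic stacks. There is a forgetful map $\UU(M)/G_M^+\to D/\GG$, and $D/\GG$ is locally geometric.
\end{reptheorem}

In our main theorem only smoothness and properness remain as hypotheses.

\begin{reptheorem}{thm-main}
Let $f:X\to S$ be a smooth proper morphism of derived analytic stacks, with $S$ connected and with fibre $M$. There is a canonical derived period map $\cP:S\to\UU(M)/G_M^+$, compatible with arbitrary base change, which classifies the Hodge filtration on the relative de Rham algebra. It induces a linear period map $\cP^{lin}:S\to D/\GG$.
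\end{reptheorem}

The base need not be geometric or quasi-compact. The Fr\"olicher spectral sequence of the fibres need not degenerate, and their Hodge numbers may jump.

One would like to replace $\GG$ by a discrete group, as in \cite{DH}. The next result says exactly when this can be done. A class $\omega\in H^2(M,\C)$ is \emph{Lefschetz} if $\omega^i:H^{n-i}(M,\C)\to H^{n+i}(M,\C)$ is bijective for all $i\ge0$.

\begin{reptheorem}{thm-monodromy}
Let $\Gamma$ be a group of linear automorphisms of $(V,Q)$ containing the monodromy of $f$.
\begin{enumerate}
\item $\cP^{lin}$ lifts to $D/\Gamma$ if and only if $f_*\C\simeq\bigoplus R^if_*\C[-i]$.
\item A lift exists if a class $\omega\in H^2(X,\C)$ restricts to a Lefschetz class. If $\omega$ is K\"ahler on every fibre and $\Gamma$ commutes with its Lefschetz operator, the lift is a map $S\to U/\Gamma$.
\item Suppose $M$ is connected and has a Lefschetz class, and that the monodromy on $H^2(M,\C)$ is semisimple or fixes a Lefschetz class. Then a lift exists if and only if a single class $e(f)\in H^2(S,(R^1f_*\C)^\vee)$ vanishes.
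\end{enumerate}
\end{reptheorem}

Part (2) contains the existence theorem of \cite{DH}. We show by examples that a map to $D/\Gamma$ need not exist for smooth proper algebraic families over a projective surface, even when the fibres are simply connected and projective. Thus the higher monodromy in Theorem \ref{thm-main} cannot be removed.

The product carries enough information to invert the period map on a large class of manifolds. Let $\fM$ be the derived moduli stack of compact complex manifolds of dimension $n$, and let $\fP$ be the disjoint union of the stacks $\UU(M)/G_M$.

\begin{reptheorem}{thm-torelli}
The universal period map $\cP:\fM\to\fP$ restricts to an equivalence from the derived moduli stack $\fN$ of complex nilmanifolds onto an open substack $\fP^{nil}\subset\fP$. Moreover $\cP^{-1}(\fP^{nil})=\fN$.
\end{reptheorem}

So the periods recover these manifolds, their automorphisms and all their derived deformations. Examples are Kodaira surfaces, the Iwasawa manifold and complex tori. For tori the image is exactly the locus of Hodge structures (Corollary \ref{cor-tori}). No such theorem holds on all of $\fM$ (Example \ref{eg-hirzebruch}).

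\begin{rk}
Infinitesimal period maps with values in filtered complexes were studied by Fiorenza and Manetti \cite{FM}. The idea of a period map into filtrations on a commutative dg algebra is due to To\"en \cite[\S4.2.2]{To}, who treats projective families over an underived affine base after trivializing by the Gauss--Manin connection. Our inverse to $\cP$ is modelled on the higher Albanese manifolds of Hain and Zucker \cite{HZ}. Theorem \ref{thm-monodromy} builds on arguments of Blanchard \cite{Bl} and Deligne \cite{De68}.

Theorem \ref{thm-torelli} uses the recent computation of the Dolbeault cohomology of nilmanifolds by Hasegawa, Sillari and Tomassini \cite{HST}. That small deformations of complex nilmanifolds are again such is known from \cite{Ro,HST}, and their underived moduli spaces are studied in \cite{We}. The new point is the identification of the whole derived moduli stack with a stack of periods.
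\end{rk}

\subsection{Outline}
Section \ref{sect-background} collects what we need about families, perfect complexes and filtered algebras. The period domains are built in Section \ref{sect-domain}. In Section \ref{sect-map} we construct the period map, study its monodromy and give the counterexamples. Section \ref{sect-torelli} proves the Torelli theorem.

\subsection{Notation and conventions}
We work over $\C$, with $\infty$-categories and cohomological grading. Functors are derived, except when applied to explicit dg models. Sheaves are hypercomplete. An \emph{algebra} is a commutative algebra in the $\infty$-categorical sense; over a point it may be modelled by an unbounded commutative dg algebra. We fix an integer $n\geq1$.

For a derived analytic space $T$ we write $T_0$ for its truncation. The stalk of a module $E$ at $t\in T$ is $E_t$ and its derived fibre is $E(t)$. The Chevalley--Eilenberg complex of a Lie algebra $\fg$ is $C^*(\fg,-)$.

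\section{Derived geometry}\label{sect-background}

\subsection{Families and their homotopy types}\label{sect-families}
We use derived analytic spaces in the sense of \cite{Lu,Po,PY}, always with Hausdorff underlying space. A \emph{stack} is a hypersheaf on derived Stein spaces.

A \emph{family} is a flat morphism $f:X\to T$ of derived analytic spaces whose truncation is smooth and proper, with fibres of pure dimension $n$. Flatness gives $\OO_X\otimes_{f^{-1}\OO_T}f^{-1}\OO_{T_0}\simeq\OO_{X_0}$. Families can be pulled back and glued, so they form a stack $\fM$. A morphism of stacks $X\to S$ is \emph{smooth and proper} if its pullbacks to derived Stein spaces are families; it then defines a map $S\to\fM$. The analytification of a smooth proper representable map of derived Artin stacks locally almost of finite presentation is an example.

Let $|T|$ be the homotopy type of the underlying space of $T$. For a space $K$ the functor $T\mapsto\Map(|T|,K)$ is a hypersheaf \cite{DI}. It is the constant stack on $K$, because complex spaces are locally contractible, and we denote it again by $K$. For a stack $S$ put $|S|=\operatorname{colim}_{T\to S}|T|$, so that $\Map(S,K)=\Map(|S|,K)$. Cohomology of $S$ with local coefficients means that of $|S|$, and $S$ is connected if $|S|$ is.

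By Ehresmann's theorem, which holds over any complex space, a family is a topological fibre bundle. Hence the formation of $|X|\to|T|$ commutes with base change. By descent, a smooth proper map of stacks gives a fibration $|X|\to|S|$ with the same fibres.

A map of spaces $K\to|T|$ defines a locally constant sheaf of algebras
\[C^*(K):W\mapsto C^*(K\times_{|T|}|W|,\C)\]
on $T$. For a family, $C^*(|X|)=f_*\C$. Over a stack, $f_*\C$ denotes the corresponding local system of algebras on $|S|$.

\subsection{Perfect complexes}
An $\OO_T$-module is \emph{perfect} if it is locally a finite cell module. A perfect module with $E(t)=0$ vanishes near $t$. Thus for a map of perfect modules, being an equivalence is an open condition that can be tested on fibres.

\begin{lemma}\label{lemma-perfect}
Let $E$ be an $\OO_T$-module.
\begin{enumerate}
\item If $E$ is locally bounded above and $E\otimes_{\OO_T}\OO_{T_0}$ is zero, resp.\ perfect, then so is $E$.
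\item Let $u$ be an endomorphism of $E$ with $E[u^{-1}]=0$ and with $\fib(u)$ perfect. If $E_t$ is perfect over $\OO_{T,t}$, then $E$ is perfect near $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The top cohomology of a stalk survives the tensor product. This proves the first claim, over any sheaf of connective algebras. For the second, suppose locally that $E\otimes\OO_{T_0}$ has Tor amplitude $[-k,0]$. Then $E$ is connective and $H^0E$ is of finite type. Lift local generators to a map $\OO_T^r\to E$. If $k=0$ we can take a basis, and the map is an equivalence by the first claim. If $k>0$ its fibre has smaller amplitude and we use induction.

(2) Near $t$ choose a perfect $E'$ and a map $j:E'\to E$ that is an equivalence on stalks at $t$. Germs of maps out of $E'$ are the same as maps of stalks. So after shrinking there is an endomorphism $u'$ of $E'$ with $ju'\simeq uj$. Since $E_t$ is compact and $E_t[u^{-1}]=0$, the map $u_t$ is nilpotent, and we may assume that $u'$ is nilpotent. The cone $E''$ of $j$ then has an endomorphism $u''$ with $E''[u''^{-1}]=0$. Now $\fib(u'')$ is perfect with zero stalk at $t$. Hence $u''$ is invertible near $t$, and $E''$ vanishes there.
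\end{proof}

\subsection{Adic filtrations}
A filtered module is a diagram $F^0\leftarrow F^1\leftarrow\cdots$. We use the Day tensor product, so that a filtered algebra $B$ has products $F^pB\otimes F^qB\to F^{p+q}B$. Let $r(B)$ be the map of algebras $F^0B\to\gr^0B$. The following construction is well known, cf.\ \cite{Ra}.

\begin{lemma}\label{lemma-adic}
The functor $r$ from filtered algebras to maps of algebras has a fully faithful left adjoint $\Ad$, which commutes with pullback. Its essential image is generated under colimits by the free algebras $\Sym(E)$ with $F^pE=0$ for $p\ge2$.
\end{lemma}
\begin{proof}
On modules, $r$ is symmetric monoidal and preserves limits and colimits. It has a fully faithful left adjoint, which sends $g:E\to E'$ to $(E\leftarrow\fib(g)\leftarrow0\leftarrow\cdots)$. So on algebras $r$ preserves limits and colimits, and it has a left adjoint taking free objects to free objects. The unit is an equivalence on free objects, hence everywhere. This gives full faithfulness and the description of the image. Pullback preserves this image and commutes with $r$, so it commutes with $\Ad$.
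\end{proof}

We call the algebras in the image \emph{adic}. Algebras with $F^p=0$ for $p\geq1$ are adic, as is a polynomial ring filtered by the powers of the ideal of the origin. Pushouts of adic algebras are adic.

\section{The derived period domain}\label{sect-domain}

\subsection{The multiplicative period domain}
Let $\Filt(T)$ consist of the filtered $\OO_T$-modules with all $F^p$ perfect and $F^p=0$ for $p>n$.

\begin{defn}
A \emph{period datum} over $T$ is a triple $b=(K,B,\phi)$, where
\begin{itemize}
\item $K\to|T|$ is a map of spaces whose fibres are finite complexes,
\item $B$ is a filtered $\OO_T$-algebra whose underlying module is in $\Filt(T)$,
\item $\phi:C^*(K)\otimes\OO_T\to F^0B$ is an equivalence of algebras.
\end{itemize}
A morphism $b\to b'$ consists of a map $K\to K'$ over $|T|$, a map of filtered algebras $B'\to B$, and a homotopy making them compatible with $\phi$ and $\phi'$. We obtain an $\infty$-category $\Per(T)$, with underlying space $\fP(T)$.
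\end{defn}

As a fibre product of stacks, $\fP$ is a stack. Remembering only $K$ maps it to $\coprod_MBG_M$, where $M$ runs over finite homotopy types. The fibre over $M$ is the \emph{multiplicative period domain} $\UU(M)$, and $\fP=\coprod_M\UU(M)/G_M$. So a $T$-point of $\UU(M)$ is a multiplicative filtration on $C^*(M,\C)\otimes\OO_T$.

\subsection{The linear period domain}
Let $\QPerf$ be the stack of perfect modules $E$ with a non-degenerate form $\Sym^2E\to\OO[-2n]$. Let $\QFilt$ be the stack of objects $F$ of $\Filt$ together with such a form on $F^0$ and a factorization of it through $\Sym^2F^0/F^{n+1}(\Sym^2F)$. This factorization is the orthogonality of $F^p$ and $F^{n+1-p}$.

For a closed oriented $2n$-manifold $M$ let $V=H^*(M,\C)$, with its intersection form $Q$. Let $\GG$ be the loop space of $\QPerf(\mathrm{pt})$ at $(V,Q)$. The constant stack $B\GG$ classifies local systems $E$ of complexes with a form, with fibre $(V,Q)$. It maps to $\QPerf$ by $E\mapsto E\otimes\OO$. A group $\Gamma$ of linear automorphisms of $(V,Q)$ maps to $\GG$. We put
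\[
D=\QFilt\times_{\QPerf}\{(V,Q)\},
\]
so that
\[
D/\GG=\QFilt\times_{\QPerf}B\GG,\qquad D/\Gamma=\QFilt\times_{\QPerf}B\Gamma .
\]
Suppose $V$ has a Lefschetz operator coming from a K\"ahler class. By \cite{HP}, the domain $U$ of \cite{DH} is then an open substack of $D$. It is defined by pointwise conditions: the maps $H^*(F^p)\to V$ are injective, and their images satisfy the Hodge--Riemann relations.

\begin{thm}\label{thm-domain}
The stack $\UU(M)$ is the limit of a $G_M$-equivariant tower of locally geometric derived analytic stacks. For a closed oriented $2n$-manifold $M$ there is a forgetful map $\UU(M)/G_M^+\to D/\GG$, and $D/\GG$ is locally geometric.
\end{thm}
\begin{proof}
The analytic stack $\Perf$ is the analytification of the algebraic one \cite{HP}, so it is locally geometric \cite{TV}. The stack of sections of a perfect module over a locally geometric stack is locally geometric. Indeed, forming sections preserves fibres, the module is locally a finite cell module, and $\OO[k]$ gives $B^k\C$ for $k\geq0$. We call such stacks linear. Finite limits of locally geometric stacks are locally geometric too.

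The stack $\Filt$ is linear over $\Perf^{\,n+1}$. For $B_1,\dots,B_m,B$ in $\Filt(T)$, the mapping complex from $B_1\otimes\dots\otimes B_m$ to $B$ is a finite limit of perfect modules, and it commutes with base change.

An algebra in $\Filt(T)$ is a section of the $\infty$-operad $\Filt(T)^\otimes\to N(\mathrm{Fin}_*)$ taking inert edges to cocartesian edges. The simplicial set $N(\mathrm{Fin}_*)$ is countable, so it is an increasing union of finite subcomplexes $J_k$. The stack of sections over a vertex is a power of $\Filt$. Over an edge it is linear over such a power, by the previous paragraph. Over a simplex it is a fibre product of the stacks for edges, by the Segal condition. Attaching cells, we see that the sections over $J_k$ form a locally geometric stack. The condition on inert edges asks finitely many maps of perfect modules to be equivalences. So it defines an open substack $\mathrm{Alg}_k(\Filt)$. Define $\mathrm{Alg}_k(\Perf)$ in the same way.

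Let $\UU_k$ be the fibre of $F^0:\mathrm{Alg}_k(\Filt)\to\mathrm{Alg}_k(\Perf)$ at $C^*(M,\C)$. It is locally geometric and $\UU(M)=\lim\UU_k$. The point $C^*(M,\C)$ factors through $BG_M$, which gives the action.

Now let $M$ be an oriented manifold. On the universal oriented fibration $K\to BG_M^+$ there is the trace $C^*(K)\to H^{2n}[-2n]\to\C[-2n]$. Composing it with the product gives a non-degenerate form, and hence a map $BG_M^+\to B\GG$. For a period datum the product $\Sym^2B\to B$ is filtered and $F^{n+1}B=0$. So the form makes $B$ a point of $\QFilt$. This is the forgetful map.

Finally, $\QPerf$ and $\QFilt$ are open in linear stacks over $\Perf$ and $\Filt$. The space $B\GG$ is truncated because $V$ is bounded. The constant stack on a truncated space is geometric, by induction on the truncation level, with an atlas consisting of points. Hence $D/\GG$ is locally geometric.
\end{proof}

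We do not claim that the limit $\UU(M)$ is itself geometric.

\section{The period map}\label{sect-map}

\subsection{The local period map I: The de Rham algebra}
We need a de Rham complex that is visibly functorial and multiplicative. We use the \v Cech--Alexander construction, cf.\ \cite{BO,Bh}.

Let $f:X\to T$ be a family. Let $X^{(m)}$ be the fibre product of $m+1$ copies of $X$ over $T$, and let $\mathscr A^m$ be the sheaf-theoretic restriction of its structure sheaf to the diagonal. This is a cosimplicial $f^{-1}\OO_T$-algebra mapping to the constant one $\OO_X$. Put
\[
\Omega_{X/T}=\Tot\big(\Ad(\mathscr A^\bullet\to\OO_X)^{\wedge}\big),
\]
where ${}^\wedge$ denotes completion for the filtration. This is a complete filtered $f^{-1}\OO_T$-algebra with $\gr^0=\OO_X$. It is functorial for commutative squares of families.

\begin{propn}\label{propn-derham}
\begin{enumerate}
\item Each $\gr^p\Omega_{X/T}$ is a perfect $\OO_X$-module whose formation commutes with base change.
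\item If $T$ is underived, $\Omega_{X/T}$ is the relative holomorphic de Rham algebra with its stupid filtration.
\item $F^p\Omega_{X/T}=0$ for $p>n$, and $f^{-1}\OO_T\to F^0\Omega_{X/T}$ is an equivalence.
\end{enumerate}
\end{propn}
\begin{proof}
(1) Locally choose functions $z_1,\dots,z_n$ on $X$ that are coordinates on the fibres. The $mn$ differences $y_{ij}=z_j^{(i)}-z_j^{(i-1)}$ give a map
\[\mathscr A^m\otimes_{\C[y]}\C\to\OO_X.\]
Over $T_0$ it is an equivalence, since the $y_{ij}$ are a regular sequence generating the ideal $I_m$ of the diagonal. By Lemma \ref{lemma-perfect}(1) it is an equivalence over $T$. Therefore $\Ad(\mathscr A^m\to\OO_X)$ is obtained from the $(y)$-adic filtration of $\C[y]$ by tensoring with $\mathscr A^m$. Its $p$-th graded piece is the free $\OO_X$-module on the monomials of degree $p$ in $y$. This description commutes with base change.

The layers of the $\Tot$ tower of these graded pieces are the shifted normalized terms. They are direct summands of free modules, so their vanishing can be tested on $H^0$. There the $m$-th normalized term is spanned by the monomials involving some $y_{ij}$ for each $i=1,\dots,m$. It is zero for $m>p$. So the totalization is a finite limit, which proves (1).

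(2) This is Grothendieck's comparison, and we recall the argument. Let $\widehat\Omega^{*,m}$ be the relative de Rham algebra of $X^{(m)}$ completed along the diagonal, with $F^p=I_m^{p-j}\widehat\Omega^{j,m}$ in degree $j$. Restriction to the diagonal is a filtered quasi-isomorphism onto the de Rham algebra of $X/T$, by the formal Poincar\'e lemma. The projection $\widehat\Omega^{*,\bullet}\to\widehat\Omega^{0,\bullet}$ is a filtered equivalence after totalization. Indeed, for $j>0$ the graded pieces
\[\Sym^{p-j}(I_\bullet/I_\bullet^2)\otimes\Lambda^j\big((\Omega^1_{X/T})^{\oplus(\bullet+1)}\big)\]
are cosimplicially contractible, because $(\Omega^1_{X/T})^{\oplus(\bullet+1)}$ is. Both maps are multiplicative.

(3) By (1) and (2), $\gr^p$ restricts to $\Omega^p_{X_0/T_0}[-p]$ on $X_0$. So it vanishes for $p>n$, and by completeness so does $F^p$. The filtration is thus finite, $F^0$ is bounded above, and $\Omega_{X/T}\otimes_{f^{-1}\OO_T}f^{-1}\OO_{T_0}\simeq\Omega_{X_0/T_0}$. Lemma \ref{lemma-perfect}(1) reduces the last claim to the relative Poincar\'e lemma for a smooth map of complex spaces \cite[I.2.23]{De70}.
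\end{proof}

\subsection{The local period map II: The Hodge filtration}
Let $\HH(X)=f_*\Omega_{X/T}$. It is a filtered $\OO_T$-algebra with $\gr^0\HH(X)=f_*\OO_X$.

\begin{propn}\label{propn-hodge}
The module underlying $\HH(X)$ lies in $\Filt(T)$, and its formation commutes with arbitrary base change. The natural map $\phi:f_*\C\otimes\OO_T\to F^0\HH(X)$ is an equivalence of algebras.
\end{propn}
\begin{proof}
The map $f$ is topologically proper with fibres of dimension $2n$. So $f_*$ has finite cohomological dimension and preserves colimits, and the topological projection formula holds for unbounded complexes. Bar resolutions extend it to
\[f_*E\otimes_{\OO_T}E'\simeq f_*(E\otimes_{f^{-1}\OO_T}f^{-1}E').\]
The formula over $\C$ and Proposition \ref{propn-derham}(3) give the last claim.

The module $\gr^p\HH(X)$ is bounded above, and its tensor product with $\OO_{T_0}$ is $f_*\Omega^p_{X_0/T_0}[-p]$. This has coherent cohomology by Grauert's theorem and finite Tor amplitude by flatness, so it is perfect. By Lemma \ref{lemma-perfect}(1), $\gr^p\HH(X)$ is perfect.

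Taking for $E'$ the residue field at $t$ shows that $\HH(X)(t)\simeq\HH(X_t)$. A general base change map is thus a map of perfect modules that is an equivalence on all fibres.
\end{proof}

\subsection{The global period map}
We have constructed a functor
\[\cP:X\mapsto(|X|,\HH(X),\phi)\]
from families over $T$ and all their $T$-morphisms to $\Per(T)$. It comes with coherent base change maps. These are equivalences by Section \ref{sect-families} and Proposition \ref{propn-hodge}. So it defines a morphism of stacks $\cP:\fM\to\fP$, the \emph{universal period map}.

\begin{thm}\label{thm-main}
Let $f:X\to S$ be a smooth proper morphism of derived analytic stacks, with $S$ connected and with fibre $M$. There is a canonical derived period map $\cP:S\to\UU(M)/G_M^+$, compatible with arbitrary base change, which classifies the Hodge filtration on the relative de Rham algebra. It induces a linear period map $\cP^{lin}:S\to D/\GG$.
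\end{thm}
\begin{proof}
Take the composite $S\to\fM\to\fP$. It lands in $\UU(M)/G_M$, and its projection to $BG_M$ classifies $|X|\to|S|$. The complex structure orients the fibres, which lifts this projection to $BG_M^+$. Now apply Theorem \ref{thm-domain}.
\end{proof}

\subsection{Monodromy}
Keep the notation of Theorem \ref{thm-main}. Put $E=f_*\C$ and $R^i=R^if_*\C$. A complex \emph{splits} if it is equivalent to the sum of its shifted cohomology objects. The equivalence can then be chosen to induce the identity on cohomology. It follows that a direct summand of a bounded split complex splits.

We use Deligne's criterion \cite{De68}, in the form given in \cite{VdB}. Let $E'$ be an object of a triangulated category with a bounded $t$-structure. If there is a map $E'\to E'[2]$ whose powers induce isomorphisms $H^{n-i}E'\cong H^{n+i}E'$ for all $i\geq0$, then $E'$ splits.

For connected $M$ let $e(f)\in H^2(S,(R^1)^\vee)$ be the extension class of $\tau_{\le1}E$.

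\begin{thm}\label{thm-monodromy}
Let $\Gamma$ be a group of linear automorphisms of $(V,Q)$ containing the monodromy of $f$.
\begin{enumerate}
\item $\cP^{lin}$ lifts to $D/\Gamma$ if and only if $f_*\C$ splits.
\item A lift exists if a class $\omega\in H^2(X,\C)$ restricts to a Lefschetz class. If $\omega$ is K\"ahler on every fibre and $\Gamma$ commutes with its Lefschetz operator, the lift is a map $S\to U/\Gamma$.
\item Suppose $M$ is connected and has a Lefschetz class, and that the monodromy on $H^2(M,\C)$ is semisimple or fixes a Lefschetz class. Then a lift exists if and only if $e(f)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Since $D/\Gamma=D/\GG\times_{B\GG}B\Gamma$, a lift of $\cP^{lin}$ is a lift of the classifying map $|S|\to B\GG$ of $(E,Q)$ to $B\Gamma$. If one exists, $E$ splits.

Conversely, let $H=\bigoplus R^i[-i]$, with the form $Q_0$ induced on cohomology. Let $\psi:H\to E$ induce the identity on cohomology. We must correct $\psi$ to an isometry. The form $Q_0$ defines an anti-involution $*$ on the algebra of homotopy classes of endomorphisms of $H$. We have $\psi^*Q=Q_0(u-,-)$ with $u=u^*$. The map $u-1$ vanishes on cohomology, so it only has components $R^i[-i]\to R^j[-j]$ with $j<i$, and it is nilpotent. The binomial series gives a self-adjoint $v=u^{-1/2}$ with $v^*uv=1$. So $\psi v$ identifies the two forms on $H\otimes H$, hence on its summand $\Sym^2H$. Thus $(E,Q)\simeq(H,Q_0)$, and the latter is pulled back from $B\Gamma$.

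(2) Apply Deligne's criterion to multiplication by $\omega$, in bounded complexes of local systems on $|S|$. The lift constructed in (1) is the identity on cohomology. Factoring through the open substack $U/\Gamma$ can be checked on points, where it is classical Hodge theory.

(3) If $E$ splits then $e(f)=0$. Assume now that $e(f)=0$. The Lefschetz classes form a monodromy invariant open subset $\Lambda\subset H^2(M,\C)$. It is the non-vanishing locus of a non-zero polynomial. Let $\mathscr R$ be the local system of algebras with fibre $\C[\Lambda]$. There is a tautological class $\omega\in H^0(S,R^2\otimes\mathscr R)$, and each
\[\omega^i:R^{n-i}\otimes\mathscr R\to R^{n+i}\otimes\mathscr R\]
is an isomorphism.

We follow Blanchard's computation \cite{Bl} in the multiplicative spectral sequence
\[E_2^{p,q}=H^p(S,R^q\otimes\mathscr R)\Rightarrow H^{p+q}(S,E\otimes\mathscr R).\]
The complex $\tau_{\le1}E$ splits, and by Poincar\'e duality so does $\tau_{\ge2n-1}E$. Hence $d_2$ vanishes on the rows $q=1$ and $q=2n$. From
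\[0=d_2(\omega^n)=n\,\omega^{n-1}d_2\omega\]
we get $d_2\omega=0$. Next we have $E_3^{3,0}=E_2^{3,0}$ and $E_3^{3,2n}=E_2^{3,2n}$, and $\omega^n$ identifies these groups. So
\[0=d_3(\omega^{n+1})=(n+1)\,\omega^nd_3\omega\]
gives $d_3\omega=0$. Therefore $\omega$ lifts to $H^2(S,E\otimes\mathscr R)$, and $E\otimes\mathscr R$ splits by Deligne's criterion.

It remains to find an invariant retraction of $\C\to\C[\Lambda]$, for then $E$ is a summand of $E\otimes\mathscr R$. If a Lefschetz class is fixed, evaluate at it. If the monodromy on $H^2$ is semisimple, its Zariski closure is reductive and preserves $\Lambda$, so the constants have an invariant complement.
\end{proof}

\begin{rk}
The splitting in (2) uses only the fibration $|X|\to|S|$ and a map $|X|\to K(\C,2)$ representing $\omega$. Choosing it once for the universal such pair makes the lifts compatible with base change. Canonical splittings in the presence of a Lefschetz operator are constructed in \cite{De94}.
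\end{rk}

\subsection{Comparison with earlier period maps}
Let $T$ be underived and simply connected. By Proposition \ref{propn-derham}(2), $\phi$ induces the usual trivialization of the relative de Rham cohomology, and $F^p\HH(X)$ induces the usual Hodge filtration. So the map in Theorem \ref{thm-monodromy}(2) enhances the product of Griffiths' period maps.

For a polarized algebraic family, take for $\omega$ the Chern class of the polarization. The construction of $\HH(X)$ also makes sense algebraically, and GAGA on the fibres identifies the analytification of the result with $\HH(X^{an})$. We obtain a map $S^{an}\to U/\Gamma$ classifying the Hodge filtration, as in \cite{DH}, with no quasi-compactness assumption.

\subsection{Examples}
The de Rham complex classified by a map to $D/\Gamma$ is a sum of shifted vector bundles. In the first two examples $f_*\C\otimes\OO_S$ does not split. So no map to $D/\Gamma$, for any group $\Gamma$ of linear automorphisms, can classify it.

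\begin{eg}\label{eg-torsor}
This example is in the spirit of Raynaud's torsors of infinite order \cite{Ray}. Let $J_0$ be an elliptic curve, let $J=J_0\times J_0$, and let $\sigma(x,y)=(x,x+y)$. Let $C$ be a nodal cubic and $\tilde C\to C$ its infinite cyclic \'etale cover. Put
\[g:Y=(\tilde C\times J)/\Z\longrightarrow S=C\times J_0,\]
where $\Z$ acts on $J$ through $\sigma$, and $g$ forgets $y$. This is a $J_0$-torsor, so it is a smooth proper map of algebraic spaces with trivial monodromy. We claim that
\begin{equation}\label{eq-edge}
H^1(S,g_*\C\otimes\OO_S)\to H^0(S,R^1g_*\C\otimes\OO_S)
\end{equation}
is not surjective.

Otherwise the class of $d\bar y$ lifts, and its image $c\in H^1(Y,\OO_Y)$ is non-zero on the fibres of $g$. Pull $c$ back to the normalization $\PP^1\times J$ of $Y$. We get a class $a\,d\bar x+b\,d\bar y$ in $H^1(\PP^1\times J,\OO)=H^1(J,\OO)$. The fibres over $0$ and $\infty$ are glued by $\sigma$, so this class is $\sigma$-invariant. This forces $b=0$, a contradiction.

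Thus the condition $e(f)=0$ in Theorem \ref{thm-monodromy}(3) is not automatic.
\end{eg}

\begin{eg}
Blow up the $32$ fixed points of the involution $(a,z)\mapsto(-a,-z)$ of $J\times\PP^1$, and let $W$ be the quotient. It is a smooth projective threefold. It is simply connected by \cite{Ar}, since $\Z^4\rtimes\{\pm1\}$ is generated by elements with fixed points on the universal cover of the blow-up. The automorphism $\sigma$ acts on $W$, and $J\times\{1\}$ embeds equivariantly.

So $Y$ embeds over $S$, with codimension two, in $\big((\tilde C\times W)/\Z\big)\times J_0$. Let $f:X\to S$ be the blow-up along $Y$. This is a smooth proper algebraic family of simply connected projective threefolds. By the blow-up formula $g_*\C[-2]$ is a summand of $f_*\C$. As \eqref{eq-edge} is not surjective, $f_*\C\otimes\OO_S$ does not split.

Here $e(f)=0$. Thus the hypothesis on the monodromy in Theorem \ref{thm-monodromy}(3) cannot be dropped.
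\end{eg}

\begin{eg}
For the multiplicative map $\cP$ a discrete group does not suffice even in the polarized case. This is the phenomenon studied by Voisin \cite{Vo}. Take $X=\PP(\OO\oplus\OO(1))\to\PP^2$. The base is simply connected, so a reduction of $G_M$ to a discrete group would make the algebra $f_*\C$ constant. Then $H^2(X)$ would contain a non-zero class of square zero. The ring $H^*(X)=\C[h,\xi]/(h^3,\xi^2-h\xi)$ has no such class.
\end{eg}

\section{The derived Torelli problem}\label{sect-torelli}

\subsection{The Albanese stack of a period datum}
For an $\OO_T$-algebra $C$, let $\Spec C$ be the stack over $T$ whose points over $g:Y\to T$ form the space $\Map(C,g_*\OO_Y)$ of algebra maps. This is the analytic version of the affine stacks of \cite{To}. It takes pushouts to pullbacks.

Let $b=(K,B,\phi)$ be a period datum. A map $|Y|\to K$ over $|T|$ induces a map $F^0B\simeq C^*(K)\otimes\OO_T\to g_*\OO_Y$. So we may define a stack $\Alb(b)$ over $T$ by
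\[
\Alb(b)(Y)=\Map_{|T|}(|Y|,K)\times_{\Map(F^0B,\,g_*\OO_Y)}\Map(\gr^0B,\,g_*\OO_Y).
\]
Its formation commutes with base change.

\begin{lemma}\label{lemma-adjunction}
If $B$ is adic and $f:X\to T$ is a family, there is an equivalence
\[\Map_{\Per(T)}(\cP(X),b)\simeq\Map_T(X,\Alb(b)).\]
It is natural in $X$, $b$ and $T$, and preserves the underlying map $|X|\to K$.
\end{lemma}
\begin{proof}
The left side is $\Map_{|T|}(|X|,K)\times_{\Map(F^0B,F^0\HH(X))}\Map(B,\HH(X))$. By Lemma \ref{lemma-adic},
\[
\Map(B,\HH(X))\simeq\Map(F^0B,F^0\HH(X))\times_{\Map(F^0B,f_*\OO_X)}\Map(\gr^0B,f_*\OO_X).
\]
Substituting gives the right side.
\end{proof}

We will recognise isomorphisms by the following classical fact.

\begin{lemma}\label{lemma-rigid}
A $T$-morphism of families that is a homotopy equivalence on every fibre is an equivalence.
\end{lemma}
\begin{proof}
First let $\mu:X\to X'$ be a holomorphic homotopy equivalence of connected compact $n$-folds. It has degree one, so it is a modification. Its critical locus $E$ is a divisor, $Z=\mu(E)$ has codimension at least two, and $X\setminus E\cong X'\setminus Z$. As $H_{2n-2}(Z)=0$, the map
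\[H_{2n-1}(X)\cong H_{2n-1}(X')\to H_{2n-1}(X',Z)\cong H_{2n-1}(X,E)\]
is onto. Hence $H_{2n-2}(E)\to H_{2n-2}(X)\cong H_{2n-2}(X')$ is injective. But it factors through $H_{2n-2}(Z)=0$. So $E$ is empty and $\mu$ is an isomorphism.

A morphism of families that is an isomorphism on fibres is, on truncations, a bijective local isomorphism. By flatness it is an equivalence.
\end{proof}

\subsection{Complex nilmanifolds}
Let $N$ be a simply connected nilpotent Lie group of dimension $2n$, let $\pi\subset N$ be a lattice, and let $M=\pi\backslash N$. Write $\fn$ for the complexified Lie algebra and $N_\C$ for its unipotent group. A left-invariant complex structure is a subalgebra $\fq\subset\fn$, the space of $(0,1)$-vectors, with $\fq\oplus\bar\fq=\fn$. The resulting complex manifold $X_\fq$ is called a \emph{complex nilmanifold}.

\begin{lemma}\label{lemma-nilpotent}
Let $\fg$ be a finite dimensional nilpotent Lie algebra over a field of characteristic zero. In (2) and (3) let the field be $\C$.
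\begin{enumerate}
\item If $\mathfrak a$ and $\mathfrak b$ are complementary subalgebras, then multiplication $\exp\mathfrak a\times\exp\mathfrak b\to\exp\fg$ is an isomorphism of varieties.
\item For a subalgebra $\mathfrak h$, the algebra $C^*(\fg)$ filtered by the powers of the ideal generated by $\mathfrak h^\perp\subset\fg^*$ is adic, with $\gr^0=C^*(\mathfrak h)$.
\item Any algebra map $C^*(\fg)\to\OO_T$ is locally homotopic to the augmentation, and $\Spec C^*(\fg)\simeq B\exp\fg$ naturally in $\fg$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume the field algebraically closed. The group $\exp\mathfrak a\times\exp\mathfrak b$ acts on $\exp\fg$ by left and right translation, and $1$ has trivial stabilizer. Its orbit is open for dimension reasons. It is closed by the Kostant--Rosenlicht theorem on orbits of unipotent groups in affine varieties.

(2) A flag and a subspace admit a common adapted basis. So $\fg^*$ has a basis $x_1,x_2,\dots$ with $dx_i\in\Lambda^2(x_1,\dots,x_{i-1})$, part of which spans $\mathfrak h^\perp$. Give $x_i$ weight $1$ if it lies in $\mathfrak h^\perp$, and weight $0$ otherwise. Adjoining $x_i$ is a pushout along the augmentation of a free algebra on one generator of that weight. Lemma \ref{lemma-adic} applies.

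(3) The same cell structure presents $\Spec C^*(\fg)$ as a finite tower of torsors under the locally connected stack $B\C$. This gives the first claim. So the augmentation is an epimorphism from the point. Its \v Cech nerve is the spectrum of the Amitsur complex of $C^*(\fg)\to\C$. The latter is the cosimplicial algebra of polynomial functions on the nerve of $\exp\fg$, see \cite{Su,To}.
\end{proof}

Write $N_\fq=\exp\fq$. Part (1) over $\C$ gives $N_\C\cong N_{\bar\fq}\times N_\fq$. Over $\R$ it shows that $N\to N_\C/N_\fq$ is a diffeomorphism, and hence $X_\fq=\pi\backslash N_\C/N_\fq$. (That the universal cover is $\C^n$ is proved in \cite{HRSTW}.)

Put $A=C^*(\fn)$. By Nomizu's theorem \cite{No} the inclusion of invariant forms is an equivalence $A\simeq C^*(M,\C)$. The induced map $M=B\pi\to\Spec A=BN_\C$ comes from the inclusion $\pi\subset N_\C$, see \cite{Su}. Filtering $A$ by the powers of $\fq^\perp$ gives a period datum $b_\fq$ over the point, whose algebra is adic. We need the following result.

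\begin{thm}[Hasegawa--Sillari--Tomassini {\cite[Theorem 1.1]{HST}}]\label{thm-hst}
For every complex nilmanifold, the inclusion of invariant forms induces an isomorphism on Dolbeault cohomology in all bidegrees.
\end{thm}

This says that the inclusion is a filtered quasi-isomorphism. That is, $\cP(X_\fq)\simeq b_\fq$.

\subsection{Deforming the periods of a nilmanifold}
Fix $\fq$ and put $\bar A=C^*(\bar\fq)$, a quotient of $A$. We want to show that $\Alb(b)$ is a family whenever $b$ is close to $b_\fq$. The difficulty is that $\UU(M)$ is only known to be a limit of geometric stacks, so formal statements do not automatically extend to a neighbourhood. We prove the formal statement first and then extend it by hand.

Let $\mathbb O=\C[N_\C]$, on which $\fn\times\fn$ acts by left and right translation. Let $\mathbb D=C^*(\fn\times\fn,\mathbb O)$. In Malcev coordinates $\mathbb D$ is a relative Sullivan algebra over $A\otimes A$. Restriction to the diagonal subalgebra and evaluation at $1$ give a map $\mathbb D\to A$. It is a quasi-isomorphism, since it is left inverse to either inclusion $A\to\mathbb D$, and these are quasi-isomorphisms by the polynomial Poincar\'e lemma. So $\mathbb D$ is a semifree resolution of the diagonal bimodule $A$.

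\begin{lemma}\label{lemma-formal}
Let $R$ be a complete Noetherian local $\C$-algebra with residue field $\C$. Let $C$ be an $A\otimes R$-algebra that is perfect over $R$, with $C\otimes_R\C\simeq C^*(\fq)$ as $A$-algebras. Then the unit $R\to\bar A\otimes_AC$ is an equivalence.
\end{lemma}
\begin{proof}
Choose a cofibrant dg model for $C$. Put $R_m=R/\mathfrak m^{m+1}$ and $C_m=C\otimes_RR_m$. As $C$ is perfect, it is the homotopy limit of the $C_m$. Let
\[E_m=C^*(0\times\fn,\mathbb O)\otimes_AC_m .\]
The first copy of $\fn$ acts on $E_m$ by derivations, and $C^*(\fn,E_m)=\mathbb D\otimes_AC_m$.

We have $E_0\simeq C^*(0\times\fq,\mathbb O)$. By Lemma \ref{lemma-nilpotent}(1) and the Poincar\'e lemma, its cohomology is $\C[N_\C/N_\fq]$ in degree zero. Hence $E_m$ has cohomology only in degree zero, and $H^0E_m$ is flat over $R_m$ with special fibre $\C[N_\C/N_\fq]$. So the schemes $Z_m=\Spec H^0E_m$ form a compatible system of smooth deformations of $N_\C/N_\fq$, with an action of $\fn$.

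Choose compatible sections $\sigma_m$ through the base point. The map from $\fn\otimes R_m$ to the relative tangent space at $\sigma_m$ is onto. Its kernel $\fq_m$ is a subalgebra and a direct summand, compatible with reduction. We obtain maps of towers of $A\otimes R$-algebras
\[
C_m\xleftarrow{\ \sim\ }C^*(\fn,E_m)\xleftarrow{\ \sim\ }C^*(\fn,\tau_{\le0}E_m)\xrightarrow{\ \sim\ }C^*(\fn,H^0E_m)\longrightarrow C^*(\fq_m).
\]
The last map restricts to $\fq_m$ and evaluates at $\sigma_m$, and $C^*(\fq_m)$ is formed over $R_m$. For $m=0$ this map is the composite of the quasi-isomorphisms
\[C^*(\fn,\C[N_\C/N_\fq])\to\mathbb D\otimes_AC^*(\fq)\to C^*(\fq).\]
By flatness it is a quasi-isomorphism for all $m$. In the limit we get $C\simeq C^*(\hat\fq)$, where $\hat\fq=\lim\fq_m$ is a subalgebra of $\fn\otimes R$. By Nakayama's lemma $\hat\fq$ is complementary to $\bar\fq\otimes R$.

The derived tensor product $\bar A\otimes_AC$ is therefore computed by
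\[
\bar A\otimes_A\mathbb D\otimes_AC^*(\hat\fq)=C^*\big((\bar\fq\otimes R)\times\hat\fq,\ \mathbb O\otimes R\big).
\]
Apply Lemma \ref{lemma-nilpotent}(1) over each residue field of $R$. It shows that a basis of $(\bar\fq\otimes R)\times\hat\fq$ acts by a frame of the relative tangent bundle of $N_\C\times\Spec R$. So this complex is the algebraic de Rham complex of an affine space over $R$. It is quasi-isomorphic to $R$.
\end{proof}

To pass to a neighbourhood, choose subalgebras
\[\bar\fq=\fn_0\subset\fn_1\subset\dots\subset\fn_n=\fn,\]
each an ideal of codimension one in the next. This is possible because $\fn$ is nilpotent. Let $x\in\fn_{i+1}^*$ have kernel $\fn_i$. Then $x$ is closed, and $C^*(\fn_i)$ is resolved by $C^*(\fn_{i+1})[y]$ with $dy=x$. The operator $u=\partial/\partial y$ is a surjective, locally nilpotent chain map with kernel $C^*(\fn_{i+1})$.

For an $A\otimes\OO_T$-module $E$ put $E^{(i)}=C^*(\fn_i)\otimes_AE$. Then $E^{(n)}=E$ and $E^{(0)}=\bar A\otimes_AE$. For $i<n$ the module $E^{(i)}$ has an endomorphism $u$ with
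\begin{equation}\label{eq-u}
\fib(u)\simeq E^{(i+1)},\qquad E^{(i)}[u^{-1}]=0 .
\end{equation}
In particular $E^{(i)}$ is a sequential colimit of iterated extensions of copies of $E^{(i+1)}$. So all $E^{(i)}$ are bounded above if $E$ is.

\begin{propn}\label{propn-key}
Let $b=(K,B,\phi)$ be a period datum over $T$ with $b(t)\simeq b_\fq$. After shrinking $T$ around $t$, the algebra $B$ is adic and $\Alb(b)\to T$ is a family of complex nilmanifolds. Moreover $|\Alb(b)|\to K$ is an equivalence.
\end{propn}
\begin{proof}
We shrink $T$ freely. We may assume $K=M\times|T|$, so that $F^0B=A\otimes\OO_T$. Then $C=\gr^0B$ is an $A\otimes\OO_T$-algebra, perfect over $\OO_T$, with $C(t)\simeq C^*(\fq)$.

\emph{Step 1: the unit $\OO_T\to C^{(0)}$ is an equivalence near $t$.}
By Lemma \ref{lemma-formal}, its stalk at $t$ becomes an equivalence over the completion of $\OO_{T_0,t}$. By faithful flatness it is one over $\OO_{T_0,t}$. Since $C^{(0)}$ is bounded above, Lemma \ref{lemma-perfect}(1) shows that it is one over $\OO_{T,t}$.

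By \eqref{eq-u}, all the stalks $C^{(i)}_t$ are therefore perfect. The module $C^{(n)}=C$ is perfect on $T$. Lemma \ref{lemma-perfect}(2) and descending induction show that every $C^{(i)}$ is perfect near $t$. The unit is now a map of perfect modules that is an equivalence at $t$, hence near $t$.

\emph{Step 2: $B$ is adic near $t$.}
Let $B'=\Ad(F^0B\to C)$. The pushout $\bar A\otimes_AB'$ is adic. By Step 1 it is $\Ad$ of a map $\bar A\otimes\OO_T\to\OO_T$. By Lemma \ref{lemma-nilpotent}(3) we may take this map to be the augmentation. Lemma \ref{lemma-nilpotent}(2), with $\mathfrak h=0$, then gives
\[(F^pB')^{(0)}\simeq\Lambda^{\ge p}\bar\fq^*\otimes\OO_T .\]
This is perfect, and zero for $p>n$. By \eqref{eq-u} the same holds for $F^pB'$. So the counit $B'\to B$ is a map in $\Filt(T)$. Its fibre at $t$ is the counit for the adic algebra $B(t)$, which is an equivalence. Hence $B'\simeq B$ near $t$.

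\emph{Step 3: $\Alb(b)$ is a family.}
Let $Z$ be the fibre of $\Spec C\to\Spec A=BN_\C$. It is a stack over $T$ with an action of $N_\C$, and by definition
\[\Alb(b)=B\pi\times_{BN_\C}\Spec C=[Z/\pi].\]
Step 1 says that $BN_{\bar\fq}\times_{BN_\C}\Spec C\simeq T$. In other words, $Z$ is a torsor over $T$ for the subgroup $N_{\bar\fq}$. After shrinking, $Z\cong T\times\C^n$. Its fibre at $t$ is $N_\C/N_\fq$, and we choose a section $\sigma$ through the base point.

The group $N_\C$ acts holomorphically on $Z_0$, and transitively on each fibre $Z_s$. As $Z_s$ is simply connected, the stabilizer of $\sigma(s)$ is connected. Its Lie algebra $\fq_s$ has dimension $n$ and depends continuously on $s$, with $\fq_t=\fq$. So $\fq_s\oplus\bar\fq_s=\fn$ near $t$.

By Lemma \ref{lemma-nilpotent}(1), the map $g\mapsto g\sigma(s)$ is a diffeomorphism $N\to Z_s$ for each $s$. By the inverse function theorem with parameters, $N\times T\to Z$ is a $\pi$-equivariant homeomorphism of underlying spaces. Thus $\pi$ acts freely and properly discontinuously, and $[Z/\pi]$ is a derived analytic space, flat over $T$ with smooth truncation. Its underlying space is $M\times T$, so it is a family. Its fibres are the $X_{\fq_s}$. Finally $|[Z/\pi]|\simeq B\pi\times|T|=K$, because $\C^n$ is contractible.
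\end{proof}

\subsection{The Torelli theorem}
Let $\fN\subset\fM$ be the substack of families whose fibres are complex nilmanifolds. Let $\fP^{nil}\subset\fP$ be the substack of period data each of whose fibres is equivalent to some $b_\fq$, for some $N$ and $\pi$.

\begin{thm}\label{thm-torelli}
The substack $\fP^{nil}$ is open in $\fP$, its preimage under the universal period map is $\fN$, and $\cP:\fN\to\fP^{nil}$ is an equivalence of derived analytic stacks.
\end{thm}
\begin{proof}
By Theorem \ref{thm-hst}, $\cP$ maps $\fN$ to $\fP^{nil}$.

Let $X\to T$ be any family with $\cP(X)\in\fP^{nil}(T)$. The conclusions of Proposition \ref{propn-key} are local on $T$, so they hold for $\cP(X)$ over all of $T$. By Lemma \ref{lemma-adjunction}, the identity of $\cP(X)$ corresponds to a map of families
\[\alpha_X:X\to\Alb(\cP(X)).\]
It is compatible with the maps of both sides to $|X|$, so it is a homotopy equivalence on fibres. By Lemma \ref{lemma-rigid} it is an equivalence. In particular $X\in\fN(T)$, which identifies the preimage.

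Now let $b$ be a period datum with $b(t)\simeq b_\fq$, and shrink $T$ as in Proposition \ref{propn-key}. The identity of $\Alb(b)$ corresponds to a morphism
\[\beta_b:\cP(\Alb(b))\to b,\]
which is an equivalence on the underlying fibrations. We have $b(t)\simeq\cP(X_\fq)$. The triangle identity $\beta_{\cP(X_\fq)}\circ\cP(\alpha_{X_\fq})\simeq\mathrm{id}$ shows that $\beta_b$ is an equivalence at $t$. Both filtered algebras lie in $\Filt(T)$, so $\beta_b$ is an equivalence near $t$. As $\Alb(b)$ is a family of complex nilmanifolds, $b$ lies in $\fP^{nil}$ near $t$. This proves openness.

If $b\in\fP^{nil}(T)$, this argument applies at every point, so $\Alb(b)\in\fN(T)$ and $\beta_b$ is an equivalence. Thus $\cP$ and $\Alb$ are adjoint functors between the full subcategories of families and of period data under consideration, and the unit and counit are invertible. They are inverse equivalences, for every $T$.
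\end{proof}

\begin{rk}
Theorem \ref{thm-hst} enters only through the equivalence $\cP(X_\fq)\simeq b_\fq$. Since $\fq_s$ varies continuously, the proof works on any open set of complex structures where this equivalence is available. For tori it is elementary, and near rational complex structures it is due to Console and Fino \cite{CF}.
\end{rk}

For tori the image has a purely Hodge-theoretic description.

\begin{cor}\label{cor-tori}
Let $M=(S^1)^{2n}$. Let $\UU^{Hdg}\subset\UU(M)$ be the locus of points $B$ for which all maps $H^k(F^pB)\to H^k(M,\C)$ are injective, with images forming a pure Hodge structure of weight $k$. Then $\cP$ is an equivalence from the derived moduli stack of $n$-dimensional complex tori, without a chosen origin, onto $\UU^{Hdg}/G_M$.
\end{cor}
\begin{proof}
A complex nilmanifold homotopy equivalent to $M$ is a torus, and its periods lie in $\UU^{Hdg}$. By Theorem \ref{thm-torelli} it suffices to show that every point $B$ of $\UU^{Hdg}$ is some $b_\fq$.

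We have $F^1H^1=\fq^\perp$ for a complex structure $\fq$. The filtered algebra of $b_\fq$ is free on the filtered complex $H^1[-1]$. Lifting an adapted basis of $H^1$ to $B$ and $F^1B$ gives a filtered algebra map $A\to B$. On $F^0$ it is homotopic to $\phi$, since the two maps agree on the classes of the generators. On each $H^k$ it is a bijective morphism of pure Hodge structures of weight $k$, hence a filtered isomorphism. By the injectivity hypothesis it is an equivalence on every $F^p$.
\end{proof}

We end by showing that some restriction on the manifolds is necessary.

\begin{eg}\label{eg-hirzebruch}
The Hirzebruch surfaces $\mathbb F_0$ and $\mathbb F_2$ are not isomorphic, but they have the same multiplicative periods. They are diffeomorphic to a single manifold $M$, with cohomology $\C[x,y]/(x^2,y^2)$ of type $(p,p)$. Consider the free graded algebra $L$ on $x,y,u,v$, with $du=x^2$, $dv=y^2$ and filtration weights $1,1,2,2$.

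On either surface, represent $x$ and $y$ by closed $(1,1)$-forms. By Hodge theory their squares have primitives in $F^2$. This gives a filtered quasi-isomorphism from $L$ to the de Rham algebra. Since $H^3(M,\C)=0$, the homotopy class of the resulting map $L\to C^*(M,\C)$ depends only on the classes of $x$ and $y$. So the two period data are equivalent.
\end{eg}

\begin{thebibliography}{HRSTW}
\bibitem[Ar]{Ar} M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968).
\bibitem[BO]{BO} P. Berthelot and A. Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.
\bibitem[Bh]{Bh} B. Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.
\bibitem[Bl]{Bl} A. Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. 73 (1956).
\bibitem[CF]{CF} S. Console and A. Fino, \emph{Dolbeault cohomology of compact nilmanifolds}, Transform. Groups 6 (2001).
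\bibitem[De68]{De68} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968).
\bibitem[De70]{De70} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem[De94]{De94} P. Deligne, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, in Motives, Proc. Sympos. Pure Math. 55, 1994.
\bibitem[DH]{DH} C. Di Natale and J.~V.~S. Holstein, \emph{The global derived period map}, arXiv:1607.05984.
\bibitem[DI]{DI} D. Dugger and D. Isaksen, \emph{Topological hypercovers and $\mathbb A^1$-realizations}, Math. Z. 246 (2004).
\bibitem[FM]{FM} D. Fiorenza and M. Manetti, \emph{$L_\infty$ algebras, Cartan homotopies and period maps}, arXiv:math/0605297.
\bibitem[HZ]{HZ} R. Hain and S. Zucker, \emph{Unipotent variations of mixed Hodge structure}, Invent. Math. 88 (1987).
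\bibitem[HRSTW]{HRSTW} K. Hasegawa, S. Rollenske, L. Sillari, A. Tomassini and K. Wehler, \emph{Biholomorphism type of left-invariant complex structures on nilpotent Lie groups}, arXiv:2606.31448.
\bibitem[HST]{HST} K. Hasegawa, L. Sillari and A. Tomassini, \emph{Invariant forms compute the Dolbeault cohomology of complex nilmanifolds}, arXiv:2607.26786.
\bibitem[HP]{HP} J. Holstein and M. Porta, \emph{Analytification of mapping stacks}, arXiv:1812.09300.
\bibitem[Lu]{Lu} J. Lurie, \emph{Derived algebraic geometry IX: Closed immersions}, 2011.
\bibitem[No]{No} K. Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954).
\bibitem[Po]{Po} M. Porta, \emph{GAGA theorems in derived complex geometry}, J. Algebraic Geom. 28 (2019).
\bibitem[PY]{PY} M. Porta and T.~Y. Yu, \emph{Representability theorem in derived analytic geometry}, J. Eur. Math. Soc. 22 (2020).
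\bibitem[Ra]{Ra} A. Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.
\bibitem[Ray]{Ray} M. Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.
\bibitem[Ro]{Ro} S. Rollenske, \emph{Lie-algebra Dolbeault cohomology and small deformations of nilmanifolds}, J. Lond. Math. Soc. 79 (2009).
\bibitem[Su]{Su} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).
\bibitem[To]{To} B. To\"en, \emph{Champs affines}, Selecta Math. 12 (2006); section numbers refer to arXiv:math/0012219.
\bibitem[TV]{TV} B. To\"en and M. Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).
\bibitem[VdB]{VdB} M. Van den Bergh, \emph{A remark on a theorem by Deligne}, arXiv:math/0212197.
\bibitem[Vo]{Vo} C. Voisin, \emph{Chow rings and decomposition theorems for families of K3 surfaces and Calabi--Yau hypersurfaces}, Geom. Topol. 16 (2012).
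\bibitem[We]{We} K. Wehler, \emph{Teichm\"uller and moduli spaces for complex nilmanifolds}, arXiv:2609.31516.
\end{thebibliography}

\end{document}
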